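\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FI}{\mathtt{FI}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{abstract}
  Let $D_n$ be the internal zonotopal algebra of the Gale dual of the
  braid arrangement. It is a graded representation of $\Sn_n$ whose
  top is the Whitehouse representation. Matherne, Miyata, Proudfoot
  and Ramos conjectured that $D_n^{i+1}\otimes D_n^{j-1}$ embeds in
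  $D_n^i\otimes D_n^j$ whenever $i\geq j$, and verified this by
  computer for $i+j\leq 14$. We factor the character of
  $D_n\otimes D_n$ as a plethysm whose outer factor is the character
  of a polarized zonotopal algebra with an action of $GL_2$. We deduce
  that for each $j$ the conjecture, for all $n$ and all $i$, is
  implied by finitely many explicit inequalities. We then prove it for
  $j\leq 3$, for all $n$ and in all degrees.
\end{abstract}
\title[Zonotopal Algebras and Equivariant Log Concavity]{Internal
  Zonotopal Algebras and Equivariant Log Concavity in Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Many algebras attached to a hyperplane arrangement have log concave
Hilbert functions. When a finite group acts on the arrangement one can
ask whether these inequalities between numbers come from inclusions
between representations. Following \cite{GPY,MMPR}, a graded
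representation $V$ is \textit{strongly equivariantly log concave} if
\begin{equation}\label{eq:elc}
  V^{i+1}\otimes V^{j-1}\ \text{ is isomorphic to a subrepresentation of }\
  V^i\otimes V^j
\end{equation}
for all $i\geq j\geq 1$.

This paper concerns the internal zonotopal algebra \cite{HR,AP} of the
Gale dual of the braid arrangement, which we denote by $D_n$. Berget
\cite{berget} found its defining ideal, identified it with an algebra
of Mathieu \cite{mathieu}, and showed that its top is the Whitehouse
representation of $\Sn_n$ \cite{RW}. It is the cohomology ring of the
space of $n$ distinct points in $SU(2)$ modulo translation
\cite{ER,CDHP}. As a graded representation it is also the intersection
cohomology of the hypertoric variety of the root system of
$\mathfrak{sl}_n$ \cite{pagaria,CP}. Matherne, Miyata, Proudfoot and
Ramos conjectured that $D_n$ is strongly equivariantly log concave
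\cite[Conjecture~1.6]{MMPR}, and showed that this implies the same
statement for the cohomology of the configuration space of
$\mathbf{R}^3$.

For $j=1$ the inclusion \eqref{eq:elc} holds because $D_n$ is
generated in degree one. For $j\geq2$ no natural map between the two
sides is known. In \cite{MMPR} representation stability reduces the
conjecture in a fixed degree $i+j$ to a finite computation, which is
carried out for $i+j\leq 14$. Homan \cite{homan} reached degree $19$
for configurations in Euclidean space. Our results hold in unbounded
degree.

\begin{theorem*}
  Let $B_n$ be the polarization of $D_n$ defined in
  Section~\ref{sec:polar}, a representation of $\Sn_n\times GL_2$.
  \begin{enumerate}
  \item There are virtual representations $M_k^{(i,j)}$ of $\Sn_k$,
    zero unless $j\geq1$ and $k-1-j\leq i\leq k-2$, such that
    \[
      \sum_{n\geq1}\sum_{i,j}x^iy^j\,\ch(D_n^i\otimes D_n^j)=
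      \Big(\sum_{n\geq1}\ch\,B_n\Big)
      \Big[p_1+\sum_{k}\sum_{i\geq j} s_{(i,j)}(x,y)\,M_k^{(i,j)}\Big].
    \]
    If the $M_k^{(i,j)}$ with $j\leq J$ are genuine representations,
    then \eqref{eq:elc} holds for $D_n$, for all $n$, all $j\leq J$
    and all $i\geq j$.
  \item For each $j$, all but finitely many of the $M_k^{(i,j)}$ are
    genuine.
  \item For $j\leq3$ all of them are genuine. Hence, for every $n$,
    \[
      D_n^{i+1}\otimes D_n^1\subset D_n^i\otimes D_n^2\quad(i\geq2),
      \qquad
      D_n^{i+1}\otimes D_n^2\subset D_n^i\otimes D_n^3\quad(i\geq3).
    \]
  \end{enumerate}
\end{theorem*}
The three parts are proved in Sections~\ref{sec:square},
\ref{sec:finite} and~\ref{sec:main}. No computer is used. We do not
prove the whole conjecture: for each $j\geq4$ a finite computation
remains, and we have no argument that is uniform in $j$.

The algebra $B_{n+1}$ is not new. It is Feigin's double of the even
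Orlik--Solomon algebra, whose character on $\Sn_n$ was determined by
Bershtein, Dotsenko and Khoroshkin \cite{BDK,DK}. We rely on their
theorem. The zonotopal presentation shows that $\Sn_{n+1}$ acts, just
as it does for Mathieu's algebra, and we compute the character of this
larger group in Theorem~\ref{thm:B}.

\section{A worked example}
The Hilbert series of $D_5$ is $1+6q+11q^2+6q^3$, and
\[
  \ch\,D_5^1=\ch\,D_5^3=s_{311},\qquad
  \ch\,D_5^2=s_{32}+s_{221}+s_{11111}.
\]
The first inclusion not explained by multiplication is
$D_5^3\otimes D_5^1\subset D_5^2\otimes D_5^2$. The difference of the
two sides has dimension $121-36=85$.

Our theorem writes the $576$-dimensional space $D_5\otimes D_5$ as a
sum over the set partitions of $\{1,\dots,5\}$. A partition with $r$
blocks contributes $B_r$, tensored with
$M_k=\sum s_{(i,j)}(x,y)M_k^{(i,j)}$ for each block of size $k>1$.
Since $M_2=0$, four types of partition occur. The table lists the
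dimension of the coefficient of $s_{(i,j)}(x,y)$, for $j\geq1$.
\[
  \begin{array}{c|cccccc}
    (i,j)&(1,1)&(2,1)&(3,1)&(2,2)&(3,2)&(3,3)\\\hline
    \text{five singletons}&15&20&&&&\\
    \text{a block of size }3&10&10&&&&\\
    \text{a block of size }4&&30&&20&&\\
    \text{a block of size }5&&&36&65&66&36\\\hline
    D_5^i\otimes D_5^j-D_5^{i+1}\otimes D_5^{j-1}&25&60&36&85&66&36
  \end{array}
\]
The first row is genuine because $GL_2$ acts on $B_5$. By
Theorem~\ref{thm:factor}, every $M_k^{(k-2,j)}$ with $j\geq1$ is the
genuine representation $D_k^{k-2}\otimes D_k^j$. This accounts for
every entry except the $65$, which is
\begin{equation}\label{eq:M5}
  M_5^{(2,2)}=s_5+2s_{41}+3s_{32}+3s_{311}+3s_{221}+2s_{2111}.
\end{equation}
It is the first member of a family computed in
Proposition~\ref{prop:codim}. The same summand occurs, as a block of
size $5$, in $D_n\otimes D_n$ for every $n\geq5$.

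\section{Representation theory background}
\subsection{Symmetric functions}
We use the notation of \cite{macdonald}, and work with power series
over $\QQ$ in $x$, $y$ and the power sums $p_1,p_2,\dots$. The
monomial $x^ay^bp_\nu$ has \textit{size} $|\nu|$, \textit{degree}
$a+b$ and \textit{excess} $a+b-|\nu|$. The part of $f$ of size $k$ is
written $f_k$.

Let $W=\CC^2$. A polynomial representation of $\Sn_n\times GL(W)$ has
a Frobenius character of size $n$, in which $x$ and $y$ are the
eigenvalues on $W$. We often identify a virtual representation with
its character. A series symmetric in $x,y$ is uniquely a sum
$f=\sum_{i\geq j}s_{(i,j)}(x,y)f^{(i,j)}$, where
\begin{equation}\label{eq:prim}
  f^{(i,j)}=[x^iy^j]f-[x^{i+1}y^{j-1}]f=[x^{i+1}y^j]\,(x-y)f .
\end{equation}
We call $f$ \textit{positive} if every $f^{(i,j)}$ is Schur positive.

The plethysm $p_d[g]$ replaces $x,y,p_e$ in $g$ by $x^d,y^d,p_{de}$,
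and $f[g]$ replaces each $p_d$ in $f$ by $p_d[g]$. Products and
plethysms of characters of genuine representations are again such
characters. We put $\Exp(f)=\exp\sum_d p_d[f]/d$ and write $\Log$ for
its inverse. The Kronecker product is written $*$. The operator
$\partial=\partial/\partial p_1$ is restriction from $\Sn_n$ to
$\Sn_{n-1}$, and $\partial(f[g])=(\partial f)[g]\cdot\partial g$.

The Lie representation
$\Lie_k=\frac1k\sum_{d|k}\mu(d)p_d^{k/d}$ is contained in the regular
representation $p_1^k$. We write
\[
  \Lie=\sum_{k\geq1}\Lie_k,\qquad L=\sum_{k\geq1}x^{k-1}\Lie_k,\qquad
  v=1-xp_1,\qquad u=p_1/v .
\]
The Poincar\'e--Birkhoff--Witt theorem gives $\Exp(-xL)=v$.

Since $|\chi(\sigma)|\leq\chi(1)$ for every character $\chi$, we have
the following test.
\begin{lemma}\label{lem:test}
  Let $f=\sum_{|\nu|=k}c_\nu p_\nu$. If
  $c_{1^k}\geq\sum_{\nu\neq1^k}|c_\nu|$, then $f$ is Schur positive.
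\end{lemma}
We call $c_{1^k}$ the \textit{main term} of $f$ and
$\sum_{\nu\neq1^k}|c_\nu|$ its \textit{error}.

\subsection{Stable series}
A series is \textit{finite} if it has finitely many terms of each
degree, and \textit{stable} if it is $\Exp(p_1)$ times a finite
series. Stability says that the coefficient of each $x^ay^b$ is, as a
class function, a polynomial in the numbers of cycles of each length.
Hence Kronecker products of stable series are stable. Since
$\partial(\Exp(p_1)N)=\Exp(p_1)(1+\partial)N$, a stable series $f$ is
determined by $\partial f$.

An $\FI$-module is \textit{induced} if it has the form
$I\mapsto\bigoplus_{S\subset I}N(S)$ for a sequence $N$ of symmetric
group representations. Its series is then $\Exp(p_1)\,\ch\,N$. Every
$\FI^\#$-module is induced \cite[Theorem~4.1.5]{CEF}. The shift of $V$
is $SV(I)=V(I\sqcup\{*\})$. The next lemma is a simple case of the
known relation between shifts and depth of $\FI$-modules.

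\begin{lemma}\label{lem:FI}
  Let $V$ be a finitely generated $\FI$-module over $\CC$ such that
  $SV$ is induced. Then $\sum_n\ch\,V_n$ agrees with a stable series
  in all sizes $n\geq1$.
\end{lemma}
\begin{proof}
  We induct on the largest size $d$ of a generator of $SV$. If $SV=0$
  then $V_n=0$ for $n\geq1$. In general let $\Delta V$ be the cokernel
  of $V\to SV$. The transition maps of $SV$ are injective, so
  $V_n\to(SV)_n$ is injective for $n\geq1$. For these $n$ we get
  $\ch\,V_n=\ch\,(SV)_n-\ch\,(\Delta V)_n$. Now
  $S\Delta V\approx\Delta SV$ is induced and generated in sizes less
  than $d$, so the induction hypothesis applies to $\Delta V$.
\end{proof}

\section{The polarized zonotopal algebra}\label{sec:polar}
Let $K_n$ be the cycle space of the complete graph on $n$ vertices. It
is the ambient space of the Gale dual of the braid arrangement, and is
spanned by the oriented triangles $\tau_{abc}$. By
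\cite[Lemma~8.2]{berget},
\[
  D_n=\Sym(K_n)/\la\tau_{abc}^2\ra .
\]
We define its \textit{polarization} to be
\[
  B_n=\Sym(W\otimes K_n)/\la(w\otimes\tau_{abc})^2 : w\in W,\ a,b,c
  \text{ distinct}\ra .
\]
The group $\Sn_n\times GL(W)$ acts on $B_n$, and setting $y=0$ in its
character gives the graded character of $D_n$.

The triangles $\tau_{ab}=\tau_{ab(n+1)}$ with $a<b\leq n$ form a basis
of $K_{n+1}$. In these coordinates the relations of $B_{n+1}$ are, for
$w\in W$,
\[
  (w\otimes\tau_{ab})^2=0,\qquad
  (w\otimes\tau_{ab})(w\otimes\tau_{bc})+
  (w\otimes\tau_{bc})(w\otimes\tau_{ca})+
  (w\otimes\tau_{ca})(w\otimes\tau_{ab})=0 .
\]
This is the double even Orlik--Solomon algebra. It is dual to the
$n$th component of the bi-Hamiltonian operad \cite{BDK}. That operad
is the composite of the commutative operad with the operad of two
compatible Lie brackets. The latter is Koszul, and its Koszul dual has
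$n$th component $\Sym^{n-1}W$ with trivial action of $\Sn_n$
\cite{DK,strohmayer}. In terms of characters these results say the
following.

\begin{theorem}[\cite{BDK,DK}]\label{thm:BDK}
  Let $\ell=p_1+(x+y)e_2+\cdots$ be the solution of
  \begin{equation}\label{eq:ell}
    \Exp(-y\ell)-\Exp(-x\ell)=(x-y)p_1 .
  \end{equation}
  Then $\sum_{n\geq0}\partial\,\ch\,B_{n+1}=\Exp(\ell)$.
\end{theorem}
The part $\ell_k$ has degree $k-1$, so $B_n$ and $D_n$ vanish above
degree $n-2$ when $n\geq2$. At $y=0$ we have $\ell=L$. We now find the
character of the larger symmetric group.

\begin{theorem}\label{thm:B}
  The series
  \begin{equation}\label{eq:B}
    \BB=\frac{1}{x-y}\left(\frac{x\,\Exp((1-x)\ell)}{1-x}
      -\frac{y\,\Exp((1-y)\ell)}{1-y}\right)
  \end{equation}
  is stable, and $\BB=\frac1{(1-x)(1-y)}+\sum_{n\geq1}\ch\,B_n$.
\end{theorem}
\begin{proof}
  The series $\ell-p_1$ is finite and has no terms of degree zero, so
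  $\BB$ is stable. Differentiating \eqref{eq:B}, and then
  \eqref{eq:ell}, gives
  \[
    \partial\BB=\Exp(\ell)\cdot\partial\ell\cdot
    \frac{x\,\Exp(-x\ell)-y\,\Exp(-y\ell)}{x-y}=\Exp(\ell).
  \]
  Each weight space of $(B_n)_n$ is a finitely generated $\FI$-module.
  Its shift is an $\FI^\#$-module, where a partial injection sends
  $w\otimes\tau_{ab}$ to zero unless it is defined at both $a$ and
  $b$. By Lemma~\ref{lem:FI}, $\sum\ch\,B_n$ agrees with a stable
  series in positive sizes. That series has derivative $\Exp(\ell)$ by
  Theorem~\ref{thm:BDK}, so it equals $\BB$.
\end{proof}

Setting $y=0$ recovers the known character of $D_n$. Put
\[
  C(x)=\Exp(L)=\prod_{d\geq1}(1-x^dp_d)^{-\varphi_d/(dx^d)},\qquad
  \varphi_d=\sum_{e|d}\mu(e)x^{d-d/e}.
\]
Then $D(x)=vC(x)/(1-x)$ is $1/(1-x)$ plus the sum of the graded
characters of the $D_n$, $n\geq1$, and $\partial D(x)=C(x)$. The value
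of $D(x)$ at a permutation with $m_d$ cycles of length $d$ is
\begin{equation}\label{eq:char}
  \frac{1}{1+(m_1-1)x}\prod_{d\geq1}\ \prod_{a=0}^{m_d-1}(\varphi_d+adx^d).
\end{equation}
The value of $C(x)$ is the same expression without the denominator.

\begin{lemma}\label{lem:point}
  For any finite series $N$,
  \begin{align*}
    C(x)*(\Exp(p_1)N)&=C(x)\cdot(C(x)*N)[u],\\
    D(x)*(\Exp(p_1)N)&=v\,C(x)\cdot(D(x)*N)[u].
  \end{align*}
\end{lemma}
\begin{proof}
  We may take $N=\prod p_d^{n_d}$. The Kronecker product with
  $\Exp(p_1)N$ is then the operator
  $\prod_d(dp_d)^{n_d}(\partial/\partial p_d)^{n_d}$. Apply it to the
  product formulas for $C(x)$ and $D(x)$, and use
  $p_d[u]=p_d/(1-x^dp_d)$.
\end{proof}

\section{The tensor square}\label{sec:square}
Let $\ZZ=D(x)*D(y)$. This series is stable and symmetric in $x,y$. By
\eqref{eq:prim},
\[
  \ZZ_n^{(i,j)}=\ch(D_n^i\otimes D_n^j)-\ch(D_n^{i+1}\otimes D_n^{j-1})
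  \qquad(n\geq1).
\]
So the conjecture of \cite{MMPR} says that $\ZZ$ is positive.

Both $\ZZ$ and $\BB$ begin with $\frac1{(1-x)(1-y)}+p_1$. By
plethystic inversion there is a unique series $G=p_1+M$, with $M$ in
sizes at least $2$, such that
\begin{equation}\label{eq:factor}
  \ZZ=\BB[G].
\end{equation}
Each $M_k$ is a virtual character of $\Sn_k\times GL(W)$. Put
$\Lambda=\ell[G]$. Then \eqref{eq:ell} gives
\begin{equation}\label{eq:G}
  (x-y)G=\Exp(-y\Lambda)-\Exp(-x\Lambda).
\end{equation}

We need one more series. Let $\widehat C(y)=\Exp(-p_1)C(y)$. The
series $C(x)$ is a sum over set partitions $\pi$, with a Lie
representation on each block, and $\widehat C(y)$ is the analogous sum
over partitions $\pi'$ without singletons. Grouping the pairs
$(\pi,\pi')$ by their join shows that
$C(x)*\widehat C(y)=\Exp(\mathcal C)$, where $\mathcal C$ is the sum
over pairs whose join has one block. Such a pair has excess at least
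$-1$, with equality exactly when the incidence graph of the blocks is
a tree. Lemma~\ref{lem:point} gives
\begin{equation}\label{eq:CC}
  C(x)*C(y)=\Exp(L+\mathcal C[u]).
\end{equation}
Substituting $u$ for $p_1$ preserves excess.

\begin{theorem}\label{thm:factor}
  \begin{enumerate}
  \item $M_k^{(i,j)}=0$ unless $j\geq1$, $i\leq k-2$ and $i+j\geq k-1$.
  \item $M_k^{(k-2,j)}=\ch(D_k^{k-2}\otimes D_k^j)$ for $1\leq j\leq k-2$.
  \item $\Lambda$ and $L+\mathcal C[u]$ have the same terms of excess $-1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The series $\ZZ$ and $\BB$ agree at $y=0$, so $xy$ divides $M$.

  We show by induction that $M_k$ has degree at most $k-2$ in $x$. The
  size $k$ part of $\BB[G]$ is a sum over the set partitions of a
  $k$-set. The one-block partition gives $M_k$, and the discrete
  partition gives $B_k$. Consider any other partition, with $r$ blocks
  of which $t\geq1$ have sizes $k_1,\dots,k_t>1$. Its contribution has
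  degree in $x$ at most
  \begin{equation}\label{eq:xdeg}
    (r-2)+\sum_b(k_b-2)=k-2-t .
  \end{equation}
  Since $\ZZ_k$ has degree at most $k-2$ in $x$ and $B_k$ has total
  degree at most $k-2$, this proves the bound, and also (2).

  Let $M_{[m]}$ be the part of $M$ of degree $m$, and $M_{<m}$ the sum
  of the parts of lower degree. The degree $m$ part of
  $\ZZ-\BB[p_1+M_{<m}]$ is $\Exp(p_1)M_{[m]}$. If $M_{<m}$ is finite,
  then $\BB[p_1+M_{<m}]$ is stable, and hence $M_{[m]}$ is finite. So
  $M$ is finite.

  Differentiating \eqref{eq:factor} gives
  $C(x)*C(y)=\Exp(\Lambda)(1+\partial M)$. By \eqref{eq:CC},
  \begin{equation}\label{eq:log}
    L+\mathcal C[u]=\ell[G]+\Log(1+\partial M).
  \end{equation}
  Assume that all terms of $M_{<m}$ have excess at least $-1$. In
  degree $m$, the right side of \eqref{eq:log} is
  $(1+\partial)M_{[m]}$ plus terms built from $\ell$ and $M_{<m}$.
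  Those terms have excess at least $-1$, and so do the terms on the
  left side. As $M_{[m]}$ is finite and $\partial$ raises excess by
  one, all terms of $M_{[m]}$ have excess at least $-1$. This
  completes the proof of (1). It also shows that $\Log(1+\partial M)$
  has only terms of non-negative excess, which gives (3).
\end{proof}

\begin{corollary}\label{cor:reduce}
  Suppose that $M_k^{(i,j)}$ is Schur positive for all $k$, all $i$
  and all $j\leq J$. Then \eqref{eq:elc} holds for $D_n$, for all $n$,
  all $j\leq J$ and all $i\geq j$.
\end{corollary}
\begin{proof}
  Let $G^+$ be obtained from $G$ by deleting the components with
  $j>J$. It is the character of a genuine representation, so
  $\BB[G^+]$ is positive by Theorem~\ref{thm:B}. Since $G\equiv G^+$
  modulo $(xy)^{J+1}$, we have $\ZZ\equiv\BB[G^+]$ modulo
  $(xy)^{J+1}$. Thus the two series have the same components with
  $j\leq J$.
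\end{proof}

To compute with $\ZZ$ we expand it in $y$. Define $\Xi^j$ by
\[
  \sum_{j\geq0}y^j\,\Xi^j=\Exp(-p_1)D(y)=\frac{1-yp_1}{1-y}\,\widehat C(y).
\]
Then $\Xi^j$ has size at most $2j$, and its part of size $2j$ is
$h_j[e_2]$. For $j\geq1$ it begins with $1-p_1$. Pieri's rule gives
\begin{equation}\label{eq:Xi}
  \begin{aligned}
    \Xi^1&=1-p_1+e_2,\qquad \Xi^2=1-p_1+e_2-e_3+h_2[e_2],\\
    \Xi^3&=1-p_1+e_2-e_3+e_4+(s_{311}-e_5)+h_3[e_2].
  \end{aligned}
\end{equation}
By Lemma~\ref{lem:point},
\begin{equation}\label{eq:Zexp}
  \ZZ=v\,C(x)\sum_{j\geq0}y^j\,(D(x)*\Xi^j)[u].
\end{equation}

\section{Finitely many inequalities for each $j$}\label{sec:finite}
\begin{theorem}\label{thm:finite}
  For each $j$ there is a $k_0$ such that $M_k^{(i,j)}$ is Schur
  positive for all $k\geq k_0$ and all $i$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:factor} we may assume that $j\geq2$. Write
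  $\Lambda=L+\Lambda'$, where $\Lambda'=\sum_{j\geq1}y^j\Lambda_j$.
  Substitute \eqref{eq:B} and \eqref{eq:Zexp} into \eqref{eq:factor},
  and divide by $vC(x)=\Exp((1-x)L)$. Since $1/v=1+xu$, we obtain
  \begin{multline}\label{eq:master}
    \frac{x}{1-x}\Exp((1-x)\Lambda')=
    (x-y)\sum_{j\geq0}y^j(D(x)*\Xi^j)[u]\\
    +\frac{y(1+xu)}{1-y}\Exp(\Lambda'-y\Lambda).
  \end{multline}
  The coefficient of $y^j$ in this equation determines $\Lambda_j$
  from the earlier terms. It expresses $\Lambda_j$ as a polynomial
  over $\QQ(x)$ in the series $u_d=p_d[u]$ and $L_d=p_d[L]$.

  Give $u_1$ weight $1$, each $u_d$ with $d\geq2$ weight $3/2$, and
  each $L_d$ weight $0$. For $d\geq2$ the operation $p_d[\,\cdot\,]$
  multiplies weights by at most $3/2$. The only monomial of
  $(D(x)*\Xi^j)[u]$ that has weight at least $2j$ is $u_1^{2j}$. Its
  coefficient is
  \[
    z_j=\frac{1}{2^jj!}\prod_{a=0}^{2j-2}(1+ax)\quad(j\geq1),
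    \qquad z_0=\frac1{1-x}.
  \]
  By induction, the last term of \eqref{eq:master} contributes weight
  at most $2j-1$ to the coefficient of $y^j$, and
  \[
    \Lambda_j=\lambda_j(x)u_1^{2j}+(\text{terms of weight}<2j).
  \]
  Here $\lambda=\sum\lambda_jw^j$ satisfies
  $e^{(1-x)\lambda}=(1-x)F$, where $F=\sum z_jw^j$.

  Define $g=\sum g_j(x)w^j$ by $1-xg=e^{-x\lambda}$. By \eqref{eq:G},
  $(x-y)G=\Exp(-y\Lambda)-v\,\Exp(-x\Lambda')$. Therefore
  \begin{equation}\label{eq:lead}
    [y^j]\,(x-y)G=x\,g_j(x)\,vu_1^{2j}+R ,
  \end{equation}
  where $R$ is a combination of monomials of weight at most $2j-2$,
  and of $v$ times monomials of weight less than $2j$. If a monomial
  of the second kind contains $u_1$, we use $vu_1=p_1$ to remove one
  factor $u_1$. If it does not, it has at most $4j/3<2j-1$ factors
  $u_d$. So every term of $R$ is a polynomial in $p_1$, times a
  monomial in the $L_d$, times at most $2j-2$ factors $u_d$.

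  Fix an excess $\varepsilon=i+j-k$. By Theorem~\ref{thm:factor} we
  need only consider $-1\leq\varepsilon\leq j-2$. The series $u_d$,
  $L_d$ and $v$ are homogeneous for excess. Fixing $\varepsilon$
  therefore selects one coefficient from each of the rational
  functions of $x$ in \eqref{eq:lead}. Let $\delta>0$. In size $k$ the
  absolute values of the coefficients sum to at most $1$ for $u_d$,
  and to $O(k^{-1+\delta})$ for $L_d$. Hence the coefficients that $R$
  contributes to $M_k^{(i,j)}$ have absolute values summing to
  $O(k^{2j-3+\delta})$, for every $\delta>0$. The first term of
  \eqref{eq:lead} contributes
  \[
    \binom{k-2}{2j-2}\cdot[x^{j+\varepsilon}]g_j\cdot p_1^k .
  \]
  By Lemma~\ref{lem:test}, it remains to prove that $[x^a]g_j>0$ for
  $j-1\leq a\leq2j-2$.

  Let $\vartheta=2w\,d/dw$. The ratio $z_{j+1}/z_j$ shows that
  $2F'=(1+x\vartheta)(1+x(\vartheta-1))F$. Substituting
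  $F=(1-xg)^{1-1/x}/(1-x)$ gives
  \[
    2g'=\big(1+x(\vartheta-1)g\big)\Big(1+\frac{x\,\vartheta g}{1-xg}\Big)
    +x^2\,\vartheta(\vartheta-1)g .
  \]
  Thus $g_1=1/2$, and every $g_j$ has non-negative coefficients.
  Moreover $g_{j+1}$ is coefficientwise at least a positive multiple
  of $(x+x^2)g_j$. The required positivity follows by induction.
\end{proof}

\section{The main theorem}\label{sec:main}
\begin{theorem}\label{thm:main}
  $M_k^{(i,j)}$ is Schur positive whenever $j\leq3$. Consequently
  $D_n^{i+1}\otimes D_n^{j-1}$ is isomorphic to a subrepresentation of
  $D_n^i\otimes D_n^j$ for all $n$, all $j\leq3$ and all $i\geq j$.
\end{theorem}
The second statement follows from the first by
Corollary~\ref{cor:reduce}. By Theorem~\ref{thm:factor}, three
families need to be considered:
\[
  M_k^{(k-3,2)}\ \ (k\geq5),\qquad M_k^{(k-3,3)}\ \ (k\geq6),\qquad
  M_k^{(k-4,3)}\ \ (k\geq7).
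\]
We first find formulas for them and then apply Lemma~\ref{lem:test}.

\subsection{Formulas}
Let $U=p_1/(1-p_1)$. For a symmetric function $Q$ put
$\la Q\ra=(1-p_1)\,Q[U]$.

\begin{proposition}\label{prop:codim}
  For $j\geq2$ and $k\geq j+3$, $M_k^{(k-3,j)}$ is the size $k$ part
  of $e_2[\Lie]+\la Q_j\ra$, where
  \[
    Q_j=\sum_{r\geq2}\big(D_r^{r-3}*\Xi^j_r-D_r^{r-2}*\Xi^{j-1}_r\big).
  \]
\end{proposition}
\begin{proof}
  For a series $f$ let $f_{j,c}=\sum_{k\geq2}[x^{k-c}y^j]f_k$. For
  $j\geq1$ put $T_{j,c}=\sum_{r\geq2}D_r^{r-c}*\Xi_r^j$. In the
  coefficient of $y^j$ in \eqref{eq:Zexp}, set $x=1/t$ and replace
  $p_d$ by $t^dp_d$. The parts of $\Xi^j$ of sizes $0$ and $1$
  contribute $-t/(1-t)$ and $-tU$. The result is
  \[
    \Exp(t\,\Lie)\Big(-t+\sum_{c\geq2}t^c\la T_{j,c}-1\ra\Big).
  \]
  Comparing coefficients of $t^2$ and $t^3$ gives
  \begin{align*}
    \ZZ_{j,2}&=1-\Lie+\la T_{j,2}-1\ra,\\
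    \ZZ_{j,3}&=-h_2[\Lie]+\Lie\cdot\la T_{j,2}-1\ra+\la T_{j,3}\ra,
  \end{align*}
  the second equation being valid in sizes at least $2$.

  We have $M_{j,2}=\ZZ_{j,2}$ by Theorem~\ref{thm:factor}. For
  $j\geq2$ the term $B_k$ does not contribute to $\ZZ_{j,3}$. By
  \eqref{eq:xdeg}, neither does a partition with two non-singleton
  blocks. The partitions with one such block contribute
  $\partial\BB\cdot M=\Exp(\ell)M$, so
  $\ZZ_{j,3}=M_{j,3}+\Lie\cdot M_{j,2}$. In sizes at least $2$ we
  conclude that
  \[
    M_{j,3}=e_2[\Lie]-\Lie+\la T_{j,3}\ra,\qquad
    M_{j-1,2}=-\Lie+\la T_{j-1,2}\ra .
  \]
  Now subtract and use \eqref{eq:prim}.
\end{proof}

From \eqref{eq:char} and \eqref{eq:Xi} we compute
\begin{align*}
  Q_2={}&-\tfrac12p_1^2-\tfrac16p_1^3+\tfrac38p_1^4
          +p_2\big(\tfrac12+\tfrac12p_1+\tfrac14p_1^2\big)
          -\tfrac38p_2^2-\tfrac13p_3-\tfrac14p_4,\\
  Q_3={}&-\tfrac12p_1^2-\tfrac18p_1^4+\tfrac{11}{24}p_1^5+\tfrac{25}{24}p_1^6
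          +p_2\big(\tfrac12+p_1+\tfrac14p_1^2-\tfrac1{12}p_1^3+\tfrac18p_1^4\big)\\
        &-p_2^2\big(\tfrac78+\tfrac98p_1+\tfrac38p_1^2\big)+\tfrac78p_2^3
          +\tfrac16p_3p_1^2-\tfrac16p_3p_2+\tfrac13p_3^2-\tfrac14p_4(1+p_1).
\end{align*}

\begin{proposition}\label{prop:tree}
  For $k\geq7$, $M_k^{(k-4,3)}$ is the size $k$ part of
  $\la Q'\ra+P$, where $P=(\Lie-p_1)\,e_2[U]-e_3[\Lie]$ and
  \begin{align*}
    Q'={}&\tfrac16p_1^3-\tfrac7{12}p_1^4+\tfrac13p_1^5+\tfrac{29}{48}p_1^6
           +p_2\big({-\tfrac12}p_1+\tfrac16p_1^3+\tfrac3{16}p_1^4\big)\\
         &+p_2^2\big(\tfrac14+\tfrac12p_1+\tfrac3{16}p_1^2\big)
           -\tfrac{31}{48}p_2^3
           +p_3\big(\tfrac13+\tfrac13p_1+\tfrac16p_1^2\big)\\
         &-\tfrac16p_3p_2-\tfrac16p_3^2+\tfrac18p_4p_1^2-\tfrac18p_4p_2-\tfrac16p_6 .
  \end{align*}
  The series $P$ is Schur positive in sizes at least $4$.
\end{proposition}
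\begin{proof}
  This component has excess $-1$. We keep only the terms of excess
  $-1$ in $G$ and $\Lambda$, which still satisfy \eqref{eq:G}, and set
  $x=1$. By Theorem~\ref{thm:factor}, $\Lambda$ becomes
  $\Lie+\sum_{j\geq1}y^jc_j[U]$. Here $c_j$ is the sum over the pairs
  $(\pi,\pi')$ in $\mathcal C$ that form a tree and have degree $j$ in
  $y$. Listing these trees gives
  \[
    c_1=e_2,\qquad c_2=\Lie_3+e_2[p_1^2],\qquad
    c_3=\Lie_4+p_1^5+\Lie_3[p_1^2]+e_2[p_1^3].
  \]
  In $c_2$, the partition $\pi'$ is a triple, or two pairs joined by a
  block of $\pi$. In $c_3$ it is a quadruple, a triple joined to a
  pair, three pairs joined by one block of $\pi$, or three pairs
  joined in a path.

  Since $\Exp(-\Lie)=1-p_1$, the coefficient of $y^3$ in \eqref{eq:G}
  is
  \[
    \big\la c_3-c_1c_2+e_3[c_1]\big\ra-c_2[U]+\Lie\cdot c_1[U]-e_3[\Lie].
  \]
  We have $c_2[U]=\la(1+p_1)c_2\ra$ and $p_1c_1[U]=\la p_1c_1\ra$. So
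  this coefficient is $\la Q'\ra+P$ with
  $Q'=c_3-c_1c_2+e_3[c_1]-(1+p_1)c_2+p_1c_1$, which expands as stated.

  Finally, let $A=\Lie-p_1$. In Schur order,
  \begin{align*}
    e_3[\Lie]-e_3&=e_2A+p_1e_2[A]+e_3[A]\\
    &\leq A\,(e_2+p_1A+e_2[A])=A\,e_2[\Lie]\leq A\,e_2[U].\qedhere
  \end{align*}
\end{proof}

\subsection{Estimates}
We expand $\la Q\ra$ using $\la1\ra=1-p_1$, $\la p_1\ra=p_1$ and
\[
  \la p_1^a\ra=\sum_{n\geq a}\binom{n-2}{a-2}p_1^n\quad(a\geq2),\qquad
  p_d^s[U]=\sum_{b\geq s}\binom{b-1}{s-1}p_d^b .
\]
Suppose that $p_2q_1(p_1)+p_2^2q_2(p_1)+p_2^3q_3(p_1)$ is the part of
$Q$ that involves $p_2$ but no $p_d$ with $d\geq3$. Let $\alpha_n$,
$\beta_n$, $\gamma_n$ be the coefficients of $p_1^n$ in $\la q_1\ra$,
$\la q_2\ra$, $\la q_3\ra$. For $b\geq1$ the coefficient of
$p_2^bp_1^n$ in $\la Q\ra$ is then
\[
  \alpha_n+(b-1)\beta_n+\tbinom{b-1}2\gamma_n .
\]
Below, $h=\lfloor k/2\rfloor$.

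\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \textit{The family $M_k^{(k-3,2)}$.} For $k=5$,
  Proposition~\ref{prop:codim} gives
  \[
    \tfrac{13}{24}p_1^5+\tfrac1{12}p_2p_1^3+\tfrac18p_2^2p_1
    -\tfrac16p_3p_1^2+\tfrac16p_3p_2+\tfrac14p_4p_1 ,
  \]
  which is \eqref{eq:M5}. For $k\geq6$ it suffices to treat
  $\la Q_2\ra_k$, because $e_2[\Lie]$ is Schur positive. We have
  \[
    \la Q_2\ra_6=\tfrac{13}{12}p_1^6+\tfrac14p_2p_1^4+\tfrac14p_2^2p_1^2
    -\tfrac14p_2^3-\tfrac13p_3^2 ,
  \]
  whose error equals its main term. For $k\geq7$ the main term is
  $\frac38\binom{k-2}2-\frac{k+1}6$. Here $\alpha_0=\frac12$,
  $\alpha_1=0$ and $\alpha_n=\frac14$ for $n\geq2$. Also
  $\beta_0=-\beta_1=-\frac38$ and $\beta_n=0$ for $n\geq2$. So the
  error is at most
  \[
    \tfrac14(h-1)+\tfrac38(h-1)+\tfrac13+\tfrac14
    \leq\tfrac5{16}(k-2)+\tfrac7{12}.
  \]
  At $k=7$ this bound is $\frac{103}{48}$ and the main term is
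  $\frac{116}{48}$. From then on the main term increases faster than
  the bound.

  \smallskip\textit{The family $M_k^{(k-3,3)}$.} Again it suffices to
  treat $\la Q_3\ra_k$. We have
  \[
    \la Q_3\ra_6=\tfrac{13}8p_1^6+\tfrac5{24}p_2p_1^4-\tfrac18p_2^2p_1^2
    -\tfrac38p_2^3+\tfrac16p_3p_1^3+\tfrac16p_3p_2p_1+\tfrac13p_3^2 ,
  \]
  with error $\frac{11}8$. In general the main term is
  \[
    \tfrac{25}{24}\tbinom{k-2}4+\tfrac{11}{24}\tbinom{k-2}3
    -\tfrac18\tbinom{k-2}2-\tfrac12 .
  \]
  We have $\alpha_0=\alpha_1=\frac12$ and
  $|\alpha_n|\leq\frac12+\frac18\binom{n-2}2$ for $n\geq2$. Also
  $|\beta_n|,|\gamma_n|\leq\frac78$, and $\gamma_n=0$ for $n\geq2$.
  The terms $p_3p_1^2$, $p_3p_2$, $p_3^2$ and $p_4(1+p_1)$ of $Q_3$
  contribute at most $\frac k{18}$, $\frac k{18}$, $\frac k9$ and
  $\frac14$ to the error. So the error is at most
  \[
    \tfrac18\tbinom{k-3}3+\tfrac78(h-1)^2+\tfrac h2+\tfrac{2k}9+\tfrac14 .
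  \]
  At $k=7$ this is less than $7.4$, and the main term exceeds $8$. For
  $k\geq8$, replace $h$ by $k/2$ and add
  $\frac18\binom{k-2}2+\frac12$ to the bound. At $k=8$ the sum is less
  than $15.6$, while $\frac{25}{24}\binom64=15.625$. Each summand
  divided by $\binom{k-2}4$ decreases with $k$, so the test holds for
  all $k\geq8$.

  \smallskip\textit{The family $M_k^{(k-4,3)}$.} For $k=7$,
  Proposition~\ref{prop:tree} gives
  \begin{align*}
    \tfrac{415}{144}p_1^7&+\tfrac{13}{48}p_2p_1^5+\tfrac5{48}p_2^2p_1^3
    +\tfrac{11}{16}p_2^3p_1-\tfrac{13}{72}p_3p_1^4-\tfrac1{12}p_3p_2p_1^2\\
    &-\tfrac1{24}p_3p_2^2+\tfrac19p_3^2p_1+\tfrac1{24}p_4p_1^3
    +\tfrac18p_4p_2p_1+\tfrac1{12}p_4p_3 ,
  \end{align*}
  with error $\frac{249}{144}$. For $k\geq8$ we discard the Schur
  positive series $P$. We have
  \begin{align*}
    \la Q'\ra_8=\tfrac{383}{48}p_1^8&+\tfrac{43}{24}p_2p_1^6
    +\tfrac{17}{24}p_2^2p_1^4+\tfrac38p_2^3p_1^2-\tfrac{19}{16}p_2^4\\
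    &+\tfrac16\big(p_3p_1^5+p_3^2p_1^2+p_3p_2^2p_1-p_3^2p_2\big)
    +\tfrac18\big(p_4p_1^4-p_4p_2^2\big),
  \end{align*}
  with error $\frac{239}{48}$. For $k\geq9$ the main term satisfies
  \[
    \tfrac{29}{48}\tbinom{k-2}4+\tfrac13\tbinom{k-2}3
    -\tfrac7{12}\tbinom{k-2}2+\tfrac{k-2}6\ \geq\ \tfrac{29}{48}\tbinom{k-2}4 .
  \]
  Now $\alpha_0=0$, $\alpha_1=-\frac12$ and
  $\alpha_n=\frac{n-2}6+\frac3{16}\binom{n-2}2$ for $n\geq2$. Also
  $|\beta_n|\leq\frac14$, $|\gamma_n|\leq\frac{31}{48}$, and
  $\gamma_n=0$ for $n\geq2$. The terms of $Q'$ involving $p_3$, $p_4$
  and $p_6$ contribute at most $\frac k6$, $\frac k{16}$ and
  $\frac16$. So the error is at most
  \[
    \tfrac3{16}\tbinom{k-3}3+\tfrac16\tbinom{k-3}2+\tfrac14\tbinom{k/2}2
    +\tfrac{31}{48}\tbinom{k/2-1}2+\tfrac{11k}{48}+\tfrac23 .
  \]
  At $k=9$ this is less than $14$, while $\frac{29}{48}\binom74>21$.
  Each summand divided by $\binom{k-2}4$ decreases with $k$. This
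  completes the proof.
\end{proof}

\subsection{The remaining cases}
We expect every $M_k^{(i,j)}$ to be a genuine representation, which
would prove the conjecture of \cite{MMPR} for $D_n$ in full. The first
case not covered here is $M_7^{(4,4)}$. For a given $j$, equation
\eqref{eq:master} produces explicit formulas like those above, and the
proof of Theorem~\ref{thm:finite} shows that only finitely many values
of $k$ need to be examined. What is missing is an error estimate that
is uniform in $j$.

\end{document}
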